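\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\title[Atomic resonances at arbitrary momentum]{Atomic Resonances at Arbitrary Total Momentum and Their Singular Spheres}
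\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $N$-level atom of mass $m$ is coupled through its dipole moment to the quantized electromagnetic field. Ballesteros, Faupin, Fr\"ohlich and Schubnel constructed its resonances, as analytic functions of the total momentum $p$ and of the coupling constant, for $|p|<mc$. We determine where in momentum space this remains possible. If the excitation energies are below $\frac{16}{9}mc^2$, every level gives rise to an analytic resonance at all momenta outside an explicit compact, countable union of spheres. For almost every dipole moment, analyticity fails on each of these spheres. Finitely many of them are thresholds of decay channels. The others, of which there are infinitely many for every level but the highest, come from processes in which the atom repeatedly outruns and reabsorbs its own radiation. For larger excitation energies the same holds outside a bounded shell. The proof uses a convergent skeleton expansion, with contours of integration obtained by convex duality from a virial inequality for classical trajectories.
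\end{abstract}

\maketitle

\section{Introduction}

We study the resonances of a freely moving atom coupled to the radiation field, as functions of the conserved total momentum $p$. The model is that of Ballesteros, Faupin, Fr\"ohlich and Schubnel \cite{BFFS}: the atom is non-relativistic and has finitely many levels, and there is no infrared cutoff. Their main theorem states that, for every $\nu<1$ and for coupling constants below some $\lambda_c(\nu)$, each level turns into a ground state or a resonance that is analytic in the coupling constant and in $p$, for $|p|<\nu mc$.

Our aim is to remove the restriction on $p$ as far as it can be removed. Above $mc$, new decay channels open. The atom can emit Cherenkov radiation, and it can radiate while jumping to a \emph{higher} level (the anomalous Doppler effect \cite{Gi}). One might expect the thresholds of these channels to be the only obstacles to analyticity. We show that there are infinitely many further singular spheres, we compute them, and we construct the resonances of all levels in their complement.

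For atoms with static nuclei, resonances are well understood; see \cite{BFS,Si,BBP,BDH}. In \cite{AFFS} they are characterized as poles of matrix elements of the resolvent, continued into a sector, and we use this notion of resonance. For moving atoms, the closest results are \cite{BFFS} and, for the ground state, \cite{FFS}. Both require $|p|<mc$. Larger momenta have been studied for particles without internal structure. De Roeck, Fr\"ohlich and Pizzo \cite{DFP} exclude regular embedded mass shells in a massless Nelson model with a strong infrared regularization. Duerinckx and Shirley \cite{DS} prove Mourre estimates and an approximate decay law for the massive Nelson model and for a model of friction.

Our method differs from the spectral renormalization of \cite{BFFS}. It rests on two classical ideas of perturbation theory: the resummation of self-energy insertions \cite{Dy}, and the description of singularities of Feynman integrals by classical processes \cite{La,CN} (see \cite{Co} for a rigorous discussion for a single diagram). The work consists in making both ideas quantitative, uniformly in the order of the diagram. Other rigorous expansions of ground state energies are found in \cite{AH,BHL}.

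\subsection{The Model}

\subsubsection{The Fibre Hamiltonian}
We use units in which $m=c=1$. The internal Hamiltonian $H_{is}$ acts on $\C^N$, $N\ge2$. It has eigenvalues $E_1<\dots<E_N$, with smallest spacing $\delta_0$, and orthonormal eigenvectors $\psi_j$. The dipole moment $\vec d=(d^1,d^2,d^3)$ is a triple of Hermitian matrices, which we do not normalize. Let $\mathcal H_f$ be the symmetric Fock space over $L^2(\R^3\times\{1,2\})$, with vacuum $\Omega$, field energy $H_f=d\Gamma(|k|)$ and field momentum $P_f=d\Gamma(k)$. We write $\underline k$ for a point of $\R^3\times\{1,2\}$. The two polarization vectors $\vec\epsilon(\underline k)$ are real and homogeneous of degree zero, and form an orthonormal basis together with $\hat k=k/|k|$. With a fixed $\sigma>0$, put
\[
g_\alpha(\underline k)=-i|k|^{1/2}e^{-k^2/(2\sigma^2)}\epsilon_\alpha(\underline k),\qquad
H_I=\sum_{\alpha=1}^3 d^\alpha\otimes\big(a(g_\alpha)+a^*(g_\alpha)\big).
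\]
After subtraction of $p^2/2$, the Hamiltonian at total momentum $p$ is
\begin{equation}
H(p)=H_{is}+H_f-p\cdot P_f+\tfrac12P_f^2+\lambda H_I .
\end{equation}
For real $p$ and $\lambda$ it is self-adjoint on $D(H_f)\cap D(P_f^2)\subset\C^N\otimes\mathcal H_f$.

Let $\mathscr V$ be the span of the vectors
\begin{equation}\label{vectors}
\Phi=\psi\otimes a^*(g\cdot\varphi_1)\cdots a^*(g\cdot\varphi_m)\Omega ,
\end{equation}
where $\psi\in\C^N$, $m\geq0$, and the $\varphi$'s are $\C^3$-valued polynomials in $(|k|,k)$. This space is dense and invariant under $H(p)$.

\subsubsection{Singular and Regular Momenta}
We fix a level $i_0\in\{1,\dots,N\}$ and set $\Psi_0=\psi_{i_0}\otimes\Omega$ and $\Delta=E_N-E_{i_0}$. For $|p|=1+a$, $a\ge0$, let
\[
\beta_j=a^2-2(E_j-E_{i_0}).
\]
The level $j$ is \emph{open} if $\beta_j>0$, and we then put $b_j=\sqrt{\beta_j}$. Let $\cT$ be the set of momenta with $|p|\geq1$ for which one of the following holds:
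\begin{itemize}
\item[(T1)] $\beta_j=0$ for some $j$;
\item[(T2)] $a=b_{j_1}+\dots+b_{j_{2n+1}}$ for some $n\ge1$ and some open levels $j_1,\dots,j_{2n+1}$, not necessarily distinct.
\end{itemize}
Only levels above $i_0$ can occur in (T2). For them $b_j/a$ increases strictly with $a$, so each equation has at most one solution. The smallest term in (T2) is at most $a/(2n+1)$. Hence $\cT$ is a closed, countable union of spheres, which accumulate only at the spheres (T1), and $\cT\subset\{1\le|p|\le1+\frac32\sqrt\Delta\}$. We also set
\[
\cT'=\{p:\ 3\le|p|\le1+\tfrac32\sqrt\Delta\}.
\]
\emph{This set is empty if $\Delta<16/9$}, that is, unless the excitation energy is comparable to the rest energy of the atom. A momentum is \emph{regular} if it is not in $\cT\cup\cT'$.

\subsection{Main Results}
For $\rho,\kappa>0$, let $\cR=\{x+iy:\ |x|<\rho,\ y>-\kappa|x|\}$. Near the origin, this is a sector of opening angle larger than $\pi$.

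\begin{theorem}\label{main}
Let $\mathcal K\subset\R^3$ be a compact set of regular momenta. There are $\lambda_c,\rho,\kappa>0$ and a function $z_{i_0}(p,\lambda)=E_{i_0}+O(\lambda^2)$, holomorphic for $p$ in a complex neighborhood of $\mathcal K$ and $|\lambda|<\lambda_c$, such that the following holds for $p\in\mathcal K$ and $-\lambda_c<\lambda<\lambda_c$.
\begin{itemize}
\item[a)] $\Im z_{i_0}\le0$. For all $\Phi,\Phi'\in\mathscr V$, the function $\langle\Phi',(H(p)-z)^{-1}\Phi\rangle$ continues analytically from the upper half-plane to $z_{i_0}+\cR$, where it equals
\[
\frac{\mathcal Z(\Phi',\Phi)}{z_{i_0}-z}+O(1)\qquad\text{as }z\to z_{i_0}.
\]
\item[b)] The sesquilinear form $\mathcal Z$ has rank one, its values extend holomorphically in $(p,\lambda)$, and $\mathcal Z(\Psi_0,\Psi_0)=1+O(\lambda^2)$. Its two factors are generalized eigenvectors:
\[
\mathcal Z(\Phi',H(p)\Phi)=\mathcal Z(H(p)\Phi',\Phi)=z_{i_0}\mathcal Z(\Phi',\Phi).
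\]
\item[c)] If $|p|<1$ and $\lambda$ is small, $z_{i_0}$ is the ground state or resonance energy of \cite[Theorem 1.1]{BFFS}.
\end{itemize}
\end{theorem}

Property a) determines $z_{i_0}$. The Taylor coefficients in $z_{i_0}=\sum_\ell\lambda^\ell z^{(\ell)}(p)$ are therefore well-defined real analytic functions on the set of regular momenta. The next theorem shows that none of the spheres outside $\cT'$ can be omitted.

\begin{theorem}\label{sharp}
For Lebesgue-almost every $\vec d$ the following holds. For every $p_*\in\cT\setminus\cT'$, one of the coefficients $z^{(\ell)}$ has no real analytic extension to a neighborhood of $p_*$. In particular, if $\Delta<16/9$, then $z_{i_0}$ is holomorphic near $(p,0)\in\R^3\times\{0\}$ if and only if $p\notin\cT$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{itemize}
\item The momenta treated in \cite{BFFS} correspond to $\mathcal K\subset\{|p|<1\}$. For every atom, all momenta with $|p|>1+\frac32\sqrt\Delta$ are regular. For the highest level, only $|p|=1$ is excluded.
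\item For the lower level of a two-level atom, the radii of the spheres in $\cT$ are
\[
1,\qquad 1+\sqrt{2\Delta},\qquad 1+(2n+1)\sqrt{\frac{\Delta}{2n(n+1)}}\quad(n\geq1).
\]
\item If $\Delta\ge16/9$, we make no claim about the shell $\cT'$. There we cannot exclude that the atom recoils fast enough to catch photons emitted backwards. For $|p|>1$ we do not claim that $z_{i_0}$ is an eigenvalue of a dilated Hamiltonian.
\end{itemize}
\end{remarks}

The resonance has the expected dynamical meaning.

\begin{proposition}\label{decay}
Uniformly for $p\in\mathcal K$, small real $\lambda$ and all $t\ge0$,
\begin{equation}\label{explaw}
\langle\Psi_0,e^{-itH(p)}\Psi_0\rangle=e^{-itz_{i_0}}+O(\lambda^2).
\end{equation}
Moreover, $z_{i_0}=E_{i_0}+\lambda^2z^{(2)}+O(\lambda^4)$, with
\begin{equation}\label{fgr}
\Im z^{(2)}=-\pi\sum_{j=1}^N\int\big|\langle\psi_j,g(\underline k)\cdot\vec d\,\psi_{i_0}\rangle\big|^2\,
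\delta\big(E_j-E_{i_0}+|k|-p\cdot k+\tfrac12k^2\big)\,d\underline k .
\end{equation}
\end{proposition}

The terms $j=i_0$ and $j>i_0$, which vanish for $|p|<1$, are the Cherenkov and anomalous Doppler rates.

\subsection{Strategy of the Proof}
We expand the resolvent in diagrams and move the photon momenta into the complex domain, so that no energy denominator vanishes. In an open level $j>i_0$, an atom accompanied by forward photons can have velocity $1+b_j$ or $1-b_j$, and these two cases call for opposite deformations. We therefore let the deformation of each photon depend on the whole diagram.

By the minimax theorem, a good deformation exists unless the diagram nearly describes a classical process in which the atom reabsorbs all its photons. Such a process is collinear. In coordinates that move with the photons, the atom goes back and forth with speeds $b_j$, and conservation of momentum gives (T2). Section \ref{svirial} proves a quantitative form of this statement.

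Section \ref{sskel} shows that the sum of the diagrams without self-energy insertions converges. These diagrams contain the full propagator. Section \ref{scont} constructs a domain in $\C^4$ for this propagator, together with contours that stay in the domain. In Section \ref{sexist} we solve Dyson's equation on it by a contraction argument. Proposition \ref{decay} and Theorem \ref{sharp} are proved in Sections \ref{simag} and \ref{ssing}, and Theorem \ref{main} c) in the appendix.

\section{Parameters and Notations}\label{snot}

\subsection{The energy denominators}
We fix a regular momentum $p_0$. For $K=(K^0,\vec K)\in\C^4$ we define, with the bilinear scalar product,
\[
h(K)=H_{is}-E_{i_0}+K^0-p_0\cdot\vec K+\tfrac12\vec K\cdot\vec K ,
\]
and we denote its eigenvalues by $h_j(K)$. Thus $H(p_0)-E_{i_0}=h(H_f,P_f)+\lambda H_I$. For $P\in\R^4$, put
\[
U(P)=\nabla h_j(P)=(1,\vec P-p_0),\qquad \mu(P)=\min_j|h_j(P)|.
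\]
Let $R=2(E_N-E_1+2p_0^2+1)$ and $R_1=2(R+1)$. We have
\begin{equation}\label{far}
|h_j(K)|\ge c|K|\qquad\text{if }\Re K^0>R\text{ and }|\Im\vec K|\le1+\tfrac14|\Re\vec K|.
\end{equation}
Indeed, $\Re h_j\ge\frac12\Re K^0+\frac14|\Re\vec K|^2$ and $|\Im h_j|\ge|\Im K^0|-C(1+|\Re\vec K|^2)$ in this region.

The small parameters $c_0,\rho,\eps,\vt,\delta,\lambda_c$ are chosen in this order. Constants $c,C>0$ may depend on the model, on $p_0$ and on the parameters already chosen. Unless stated otherwise, they do not depend on the number of photons or on the diagram.

\subsection{Configurations}
A \emph{configuration} consists of a non-empty finite ordered set of times $t$ and finitely many photons $\nu$. Each photon has a momentum $k_\nu\in\R^3\setminus\{0\}$ and is present during an interval $I_\nu$ of times. We write
\[
S_t=\{\nu:t\in I_\nu\},\qquad P_t=(r_t,l_t)=\sum_{\nu\in S_t}(|k_\nu|,k_\nu).
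\]
Given $b>0$, let $S^b$ be the union of the sets $S_t$ with $r_t\le b$. Then
\begin{equation}\label{twob}
\sum_{\nu\in S_t\cap S^b}|k_\nu|\le2b\qquad\text{for every }t .
\end{equation}
Indeed, such a photon is present at the last time $t'\le t$ with $r_{t'}\le b$, or at the first such time $t'\geq t$.

\section{A virial inequality}\label{svirial}

A \emph{history} is a configuration with a duration $\alpha_t\ge0$ for each time, such that $\alpha_t=0$ if $r_t>R_1$. We discard the times of duration zero, and the photons present only at such times, and lay the other times end to end. Then $r$ and $l$ are step functions on an interval $[0,T]$, the $I_\nu$ are subintervals, and $u=p_0-l$ is the velocity of the atom. Put
\[
\delta_\nu=\int_{I_\nu}(u-\hat k_\nu)\,dt,\qquad \cD=\sum_\nu|k_\nu||\delta_\nu|,\qquad \cE=\int_0^Tr\,\mu(r,l)\,dt .
\]
The quantity $\cD$ measures by how much the atom misses the photons it absorbs, and $\cE$ measures the violation of energy conservation.

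\begin{proposition}\label{virial}
There is $c_0>0$ such that $c_0\int_0^Tr\,dt\le\cD+\cE$ for every history.
\end{proposition}

The proof occupies Subsections \ref{ssoft}--\ref{ssmall}. It starts from the bound
\begin{equation}\label{basic}
\Big|\int_0^T\sum_{\nu\in S_t}X_\nu\cdot(\hat k_\nu-u)\,dt\Big|\le\cD\qquad\text{whenever }|X_\nu|\le|k_\nu| .
\end{equation}
For $X_\nu=k_\nu$ the integrand is $r-p_0\cdot l+l^2$. This settles the case $|p_0|<1$, with $c_0=1-|p_0|$.

From now on $p_0=(1+a)e$, with $|e|=1$ and $a>0$. The index $\perp$ denotes the component orthogonal to $e$. We set
\[
y=e\cdot u-1=a-e\cdot l,\qquad \fm=r-e\cdot l\geq0,\qquad c_\nu=e\cdot\hat k_\nu .
\]
Then
\begin{gather}
2h_j(r,l)=y^2-\beta_j+2\fm+l_\perp^2,\qquad l_\perp^2\le2R_1\fm,\label{shell}\\
\int_{I_\nu}y\,dt=e\cdot\delta_\nu-(1-c_\nu)|I_\nu|.\label{drift}
\end{gather}

\subsection{Soft times}\label{ssoft}
Let $0<r_0\le a/2$ be a constant to be chosen. A time is \emph{soft} if $r\le r_0$, and \emph{hard} otherwise. Let $T_h$ be the measure of the set of hard times. In \eqref{basic}, take $X_\nu=-|k_\nu|e$ for $\nu\in S^{r_0}$ and $X_\nu=0$ otherwise. At soft times $y\geq a/2$, and the integrand is $\fm+ry\ge ar/2$. At hard times we use \eqref{twob}. This gives
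\begin{equation}\label{soft}
\int_{\rm soft}r\,dt\le C(\cD+r_0T_h),\qquad\text{with $C$ independent of $r_0$.}
\end{equation}
It therefore suffices to show that $T_h\le C(\cD+\cE)$ for one value of $r_0$. Since $p_0$ is regular, either $a>\frac32\sqrt\Delta$ or $a<2$.

\subsection{The case $a>\frac32\sqrt\Delta$}
The weights $|k_\nu|/r_0$ define a fractional cover of the hard times by the intervals $I_\nu$. The incidence matrix of a family of intervals is totally unimodular, so the minimum of a non-negative linear cost over fractional covers is attained at an ordinary cover \cite[Chapter 19]{Sch}. Hence some subfamily covers the hard times and has $\sum|\delta_\nu|\le\cD/r_0$. If it is minimal, it covers each hard time once or twice. Sum \eqref{drift} over this subfamily. Since $y>0$ at soft times,
\begin{equation}\label{cover}
\int_{\rm hard}(y_+-2y_-)\,dt\le\cD/r_0 ,
\end{equation}
where $y_\pm=\max(\pm y,0)$. Next, $r-p_0\cdot l+l^2$ is at least $-ar$. It also equals $h_j-(E_j-E_{i_0})+\frac12l^2$ for every $j$, so it is at least $\frac12(a-y)^2-\Delta-\mu$. We use the first bound at soft times and the second at hard times. Note that
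\[
\tfrac12(a-y)^2+\tfrac23a(y_+-2y_-)=\tfrac12\big(|y|-\tfrac a3\big)^2+\tfrac49a^2 .
\]
Combining \eqref{basic} for $X_\nu=k_\nu$ with \eqref{cover} and \eqref{soft}, we get
\[
\big(\tfrac49a^2-\Delta\big)T_h\le C r_0^{-1}(\cD+\cE)+Cr_0T_h ,
\]
with $C$ independent of $r_0$. For small $r_0$ this is the required bound.

\subsection{The case $a<2$}\label{ssmall}
Let $x(t)=\int_0^ty$. For all but finitely many $s\in\R$, the equation $x(t)=s$ has finitely many solutions, and $y\ne0$ at each of them. We call them the \emph{crossings} of $s$. Define
\begin{equation}\label{Theta}
\Theta(s)=\sum_{x(t)=s}\sgn(y)\,e\cdot l=a\,\varsigma(s)-\sum_{x(t)=s}|y|,\qquad
\varsigma(s)=\sum_{x(t)=s}\sgn y\in\{0,\pm1\}.
\end{equation}

\begin{lemma}\label{collinear}
If $0<a<2$, then $\int\fm\,dt+\int|\Theta|\,ds\le C\cD$. This holds whether or not $p_0$ is regular.
\end{lemma}

\begin{proof}
Taking $X_\nu=k_{\nu\perp}$ and $X_\nu=\frac12(k_\nu-|k_\nu|e)$ in \eqref{basic}, and dropping the terms $l_\perp^2$, we find
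\begin{equation}\label{two}
\sum_\nu|k_\nu|(1-c_\nu^2)|I_\nu|\le\cD,\qquad\int\fm\,(2+y)\,dt\le2\cD .
\end{equation}
Write $I_\nu=[t_\nu^-,t_\nu^+]$. For a Lipschitz function $f$, a change of variables gives
\begin{equation}\label{flux}
\int f'\Theta\,ds=\int e\cdot l\,\frac{d}{dt}f(x)\,dt=\sum_\nu|k_\nu|c_\nu\big[f(x(t_\nu^+))-f(x(t_\nu^-))\big].
\end{equation}
Let $0\le f'\le1$. By \eqref{drift}, the $\nu$-th term is at least $-|k_\nu||\delta_\nu|$ if $c_\nu\le0$, and at least $-|k_\nu|(|\delta_\nu|+(1-c_\nu^2)|I_\nu|)$ if $c_\nu>0$. Hence $\int\Theta_-\le2\cD$. By \eqref{Theta}, $\Theta_-(s)\ge\sum_{x(t)=s}(|y|-a)_+$, and so
\[
\int|y|\,(|y|-a)_+\,dt\le2\cD .
\]
The set where $|y|\ge1+a/2$ therefore has measure at most $C\cD$. Outside it, $2+y\ge1-a/2>0$. As $\fm$ and $y$ are bounded, \eqref{two} yields $\int\fm\le C\cD$. Finally, \eqref{flux} with $|f'|\le1$ and \eqref{drift} give $\int|\Theta|\le\cD+\int\fm$.
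\end{proof}

Call a time \emph{bad} if it is hard and either $\fm>r_0/2$ or $|y|$ has distance more than $r_0$ from every $b_j$. Since no $\beta_j$ vanishes, \eqref{shell} shows that $\fm+\mu\ge c$ at bad times. So the set of bad times, and its image $B$ under $x$, have measure at most $C(\cD+\cE)$. At all other times, $|y|$ is within $r_0$ of some $b_j$. For soft times this holds with $b_{i_0}=a$.

Let $b=\min_j b_j$ and $r_0\le b/2$. Let $n_h(s)$ be the number of crossings of $s$ that are hard and not bad. We claim that, if $r_0$ is small, $|\Theta(s)|\ge c$ whenever $s\notin B$ and $n_h(s)\ge1$.
\begin{itemize}
\item If there is one crossing, then $|\Theta|=|r-\fm|\ge r_0/2$.
\item If there are several crossings and $\varsigma\le0$, then $|\Theta|\ge\sum|y|\ge b$.
\item Otherwise the number of crossings is odd and at least $3$, and $\Theta=a-\sum|y|$. If it exceeds $4a/b$, then $|\Theta|\ge a$. If not, $\Theta$ is within $4ar_0/b$ of one of finitely many numbers $a-b_{j_1}-\dots-b_{j_{2n+1}}$. None of them vanishes, because (T2) fails.
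\end{itemize}
This proves the claim. By \eqref{Theta} we always have $n_h\le C(1+|\Theta|)$. Hence $n_h\le C(|\Theta|+\mathbf 1_B)$. The hard times that are not bad thus have measure at most $\frac2b\int n_h\,ds\le C(\cD+\cE)$. This completes the proof of Proposition \ref{virial}.\qed

\subsection{The dual statement}
A \emph{deformation} of a configuration is a family of vectors $\xi_\nu\in\R^3$ with $|\xi_\nu|\le2$. We put
\[
Y_t=\sum_{\nu\in S_t}(k_\nu\cdot\xi_\nu,\ |k_\nu|\xi_\nu).
\]

\begin{corollary}\label{dual}
Every configuration has a deformation such that
\[
U(P_t)\cdot(P_t+Y_t)+r_t\,\mu(P_t)\ge c_0r_t\qquad\text{whenever }r_t\le R_1 .
\]
If $|p_0|<1$, one may take $\xi=0$.
\end{corollary}

\begin{proof}
With $\eta_\nu=\hat k_\nu+\xi_\nu$, the first term is $\sum_{\nu\in S_t}|k_\nu|\,\eta_\nu\cdot(\hat k_\nu-u_t)$. Average the difference of the two sides with a probability vector $(\alpha_t)$ on the times with $r_t\le R_1$. The maximum of the result over $|\eta_\nu|\le1$ is $\cD+\cE-c_0\int r\ge0$. By the minimax theorem, one $\eta$ works for all $\alpha$. The last claim follows from $U(P_t)\cdot P_t\geq(1-|p_0|)r_t$.
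\end{proof}

\section{The skeleton expansion}\label{sskel}

\subsection{Diagrams}
A \emph{diagram} of order $n$ has vertices $1,\dots,n$ and times $0,\dots,n$, the vertex $v$ lying between the times $v-1$ and $v$. Each vertex emits or absorbs one photon. Each photon is incoming or is emitted at a vertex, and is outgoing or is absorbed at a later vertex. The diagram has \emph{type} $(m,m')$ if it has $m$ incoming and $m'$ outgoing photons, which are labelled. It is \emph{closed} if $m=m'=0$. A diagram with momenta $k=(k_\nu)$ is a configuration.

A \emph{skeleton} is a diagram with at least one photon in which $S_1,\dots,S_{n-1}$ are non-empty and the non-empty sets $S_t$ are pairwise distinct. We denote by $\iota\in\{0,1,2\}$ the number of zeros among $m,m'$, and by $\prod'_t$ the product over the times with $S_t\neq\emptyset$.

The sum of $\bar g_\alpha g_\beta$ over the two polarizations is
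\[
\Pi_{\alpha\beta}(k)=\omega(k)\,e^{-k^2/\sigma^2}\Big(\delta_{\alpha\beta}-\frac{k_\alpha k_\beta}{k^2}\Big),\qquad\omega(k)=\sqrt{k\cdot k}.
\]
It is holomorphic for $|\Im k|<\frac12|\Re k|$. In that region $\Pi$, multiplied by any polynomial in $(\omega(k),k)$, is bounded by a constant times $W(\Re k)$, where $W(k)=|k|e^{-k^2/(2\sigma^2)}$.

Let $\Phi,\Phi'$ be vectors \eqref{vectors} with $m$ and $m'$ photons, and let $G$ be a matrix-valued function. The \emph{value} of a diagram at $K$, with propagator $G$, is the integral over the photon momenta of the following product, ordered from right to left:
\begin{itemize}
\item a factor $G(K+P_t)$ for each time, and a factor $-\lambda d^\alpha$ for each vertex;
\item a factor $\Pi_{\alpha\beta}(k_\nu)$ for each photon. Each of its indices is contracted with the $d$ at the corresponding vertex or, at an external end, with the corresponding polynomial of $\Phi$ or conjugate polynomial of $\Phi'$.
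\end{itemize}
When a diagram is used as a skeleton, the factors $G$ at times with $S_t=\emptyset$ are omitted. By Wick's theorem and the pull-through formula, the $n$-th term of the Neumann series of $\langle\Phi',(H(p)-z)^{-1}\Phi\rangle$ is the matrix element, between $\psi'$ and $\psi$, of the sum of all diagrams of order $n$ and type $(m,m')$ with the free propagator.

\subsection{Convergence}
Let $\chi(x)=1+1/x$ and $\omega_{\min}=\min_\nu|k_\nu|$. Let $\omega_v$ be the energy of the photon attached to the vertex $v$.

\begin{lemma}\label{count}
For every skeleton,
\begin{equation}\label{count1}
\chi(\omega_{\min})^{\iota-1}\,{\prod_t}'\chi(r_t)\le\prod_v\chi(\omega_v).
\end{equation}
Moreover, the sum over the skeletons of order $n$ and type $(m,m')$ satisfies
\begin{equation}\label{count2}
\sum\int\chi(\omega_{\min})^\iota\,{\prod_t}'\frac1{r_t}\ \prod_\nu W(k_\nu)\,dk_\nu\le C_{m,m'}C^n .
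\end{equation}
The same bound holds for the sum over all diagrams if $\chi(\omega_{\min})^\iota\prod'r_t^{-1}$ is replaced by $\prod_t(1+r_t)^{-1}$.
\end{lemma}

\begin{proof}
For $x\ge\omega_{\min}$, let $A$ be the set of photons with $|k_\nu|\le x$, and let $n_A$ be the number of their vertices. These vertices cut the times into $n_A+1$ stretches. On each stretch $S_t\cap A$ is constant, and it is empty on at least $\iota$ of them. If $0<r_t\le x$, then $S_t$ is a non-empty subset of $A$. Since these sets are distinct,
\[
\#\{t:0<r_t\le x\}\le\#\{v:\omega_v\le x\}+(1-\iota)\mathbf 1_{x\ge\omega_{\min}} .
\]
This also holds for $x<\omega_{\min}$. Integration against $dx/(x(1+x))$ gives the logarithm of \eqref{count1}.

As $1/r=\chi(r)/(1+r)$, both integrands in the lemma are at most
\[
\sum_{\nu_0}\chi(|k_{\nu_0}|)\prod_\nu\chi(|k_\nu|)^2W(k_\nu)\prod_t(1+r_t)^{-1}.
\]
Delete $\nu_0$ and the external photons, together with their vertices. This leaves a closed diagram of order $n'\le n$, and the last product can only increase. Each deleted photon contributes at most $\int\chi^3W\,dk<\infty$. A given closed diagram arises in at most $C_{m,m'}(n+1)^{m+m'+2}$ ways. With $f=\chi W^{1/2}$, the sum over the closed diagrams of order $n'$ is at most
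\[
\big\langle\Omega,\big[(1+H_f)^{-1}(a(f)+a^*(f))\big]^{n'}\Omega\big\rangle .
\]
The operator in brackets is bounded, because $f$ and $|k|^{-1/2}f$ are square integrable.
\end{proof}

\subsection{Resummation}
Let $\Sigma[G]$ be the sum of the closed skeletons. Let $A[G]$, $B[G]$ and $D[G]$ be the sums of the skeletons of types $(0,m')$, $(m,0)$ and $(m,m')$, except that $A=1$ if $m'=0$, $B=1$ if $m=0$, and $D=0$ if $mm'=0$. Let $\mathbf G$ and $\mathbf G_{m,m'}$ be the sums of all diagrams of types $(0,0)$ and $(m,m')$ with a propagator $G_0$. If these sums and integrals converge absolutely, then
\begin{equation}\label{resum}
\mathbf G=G_0+G_0\,\Sigma[\mathbf G]\,\mathbf G,\qquad \mathbf G_{m,m'}=A[\mathbf G]\,\mathbf G\,B[\mathbf G]+D[\mathbf G].
\end{equation}

To see this, call $[t,t']$ an insertion if $S_t=S_{t'}$. The vertices between $t$ and $t'$ then form a closed diagram, and the photons of $S_t$ are present throughout. Two overlapping insertions, neither of which contains the other, have the same set of spectator photons, since each set contains the other. Their union is then an insertion. So the maximal insertions are disjoint. Collapsing them gives a diagram with pairwise distinct sets $S_t$, and every diagram is obtained exactly once by inserting closed diagrams at the times of such a diagram. If one of its sets is empty, we cut it there. This gives the second identity. The first follows by cutting a closed diagram at its last empty time before $n$, and applying the same argument to the inner times of the last piece.

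\section{Construction of the contours}\label{scont}

\subsection{An invariant domain}
Let $0<\vt\le1/8$ and $e^{-\theta}=1-i\vt$. We identify $\C^4$ with $\R^4\times\R^4$ by
\[
K=e^{-\theta}P-i\vt Y\ \longleftrightarrow\ (P,Y).
\]
We put $\|K\|=|P|+|Y|$ and denote closed balls in this norm by $\cB(K,\cdot)$. For a deformed configuration we write $K_t=(P_t,Y_t)$, so that $\|K_t\|\le5r_t$. For $0<\eps\le1/4$, let
\begin{gather*}
F(P,Y)=U(P)\cdot(P+Y)+(R_1+1)\mu(P),\\
\cN=\{(P,Y):\ P^0>R\ \text{ or }\ F(P,Y)\ge\eps(|P|+|Y|)\}.
\end{gather*}
Let $\cG$ be the set of points $K$ such that \emph{every} configuration has a deformation with
\begin{equation}\label{good}
\cB(K+K_t,\eps r_t)\subset\cN\qquad\text{for all }t .
\end{equation}
For fixed $P$, the fibre $\{Y:(P,Y)\in\cN\}$ is closed, convex, and invariant under an increase of $Y^0$. The fibres of $\cG$ inherit the last two properties. We have $\{P^0>R\}\subset\cG\subset\cN$. The origin is not an interior point of $\cN$, since $F(0,(Y^0,0))=Y^0$.

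\begin{lemma}\label{hered}
If $K\in\cG$, every configuration has a deformation such that $\cB(K+K_t,\eps r_t)\subset\cG$ for all $t$.
\end{lemma}

\begin{proof}
For a time $t$ and a second configuration $\mathcal C'$, let $\Xi(t,\mathcal C')$ be the set of deformations $\xi$ of the given configuration for which $\mathcal C'$ has a deformation with
\[
\cB\big(K+K_t+K'_{t'},\,\eps(r_t+r'_{t'})\big)\subset\cN\qquad\text{for all times $t'$ of }\mathcal C' .
\]
This set is compact. Given finitely many pairs $(t,\mathcal C')$, insert the configurations $\mathcal C'$ one after the other at their times $t$, with the photons of $S_t$ present throughout. The result is a configuration. Applying \eqref{good} to it shows that the corresponding sets $\Xi(t,\mathcal C')$ have a common point. By compactness, all the sets $\Xi(t,\mathcal C')$ have a common point, and it has the required property.
\end{proof}

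We define the open set
\begin{equation}\label{domain}
\cU=\{K\in\operatorname{int}\cG:\ |\vec P|+|\vec Y|<4(P^0+1),\ \ \vt|\vec Y|<1\}.
\end{equation}
It is invariant under an increase of $Y^0$. We also put
\[
\cW=\{(-is,0)+e^{-\theta}(r,l):\ s\ge1,\ |l|\le r\}.
\]

\begin{lemma}\label{geom}
Let $\rho=\frac14\min(c_0,\delta_0,1)$. For small $\eps$, and then small $\vt$, the following holds.
\begin{itemize}
\item[(i)] $|h_j(K)|\ge c|K|$ on $\cU$, for all $j$.
\item[(ii)] If $|s|\le\rho$ and $0\le y\le1$, the open ball of radius $\eps(|s|+y)$ around $(s-i\vt y,0)\in\C^4$ lies in $\cU$. In particular, $(w,0)\in\cU$ for $-w\in\cR$, with $\kappa=\eps\vt$.
\item[(iii)] If $K\in\cW$, then $\cB(K,\frac12+\eps r)\subset\cG$. In particular, $\cW\subset\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
(ii) The center $K$ has coordinates $P=(s,0)$, $Y=(y-s,0)$. Given a configuration, take the deformation of Corollary \ref{dual}. Let $r_t\le R_1$. The number $\mu(P+P_t)$ is at least $\mu(P_t)-\rho$, and also at least $|s|-Cr_t$. Hence
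\[
F(K+K_t)\ge y+\tfrac12c_0r_t+(|s|-Cr_t)_+\ge c\,(|s|+y+r_t).
\]
Since $F$ is Lipschitz on bounded sets, for small $\eps$ we obtain
\begin{equation}\label{tip}
\cB\big(K+K_t,\eps(|s|+y+r_t)\big)\subset\cN .
\end{equation}
If $r_t>R_1$, this ball lies in $\{P^0>R\}$. Thus $\cB(K,\eps(|s|+y))\subset\cG$. The two inequalities in \eqref{domain} hold on this ball. The choice of $\eps$ does not depend on $\vt$.

(i) If $P^0>R$, use \eqref{far}. Otherwise $|\vec P+\vec Y|\le4(R+1)$, and
\[
h_j(K)=h_j(P)-\tfrac12\vt^2|\vec P+\vec Y|^2-i\vt\,U(P)\cdot(P+Y).
\]
So $\eps\|K\|\le F\le(\vt^{-1}+R_1+1)|h_j(K)|+C\vt^2\|K\|$, with $C$ independent of $\vt$. This gives the claim for small $\vt$.

(iii) Here $P=(r,l)$ and $Y=(s/\vt,0)$. If $r>R_1$, the ball lies in $\{P^0>R\}$. If $r\le R_1$, then $F-\eps\|\cdot\|\ge(1-\eps)s/\vt-C\geq0$ on the ball. So all these balls lie in $\cN$. Taking $\xi=0$ in \eqref{good} shows that they lie in $\cG$.
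\end{proof}

\subsection{Contours}
Fix a skeleton and $K=(P,Y)\in\cU$. A \emph{contour for $K$} is a deformation $\xi(k)$, smooth in $k$, with $|k_{\nu'}|\,|\nabla_{k_{\nu'}}\xi_\nu|$ bounded, such that for all $k$ and $t$
\begin{equation}\label{contour}
\cB(K+K_t,\eps r_t/4)\subset\cG,\qquad\vt|\vec Y+\vec Y_t|<1 .
\end{equation}
The contours for $K$ form a convex set. By Lemma \ref{geom} (iii), $\xi=0$ is a contour for every $K\in\cW$. The complex momenta belonging to a contour are
\[
q_\nu=e^{-\theta}k_\nu-i\vt|k_\nu|\xi_\nu(k),\qquad Q_t=\sum_{\nu\in S_t}(\omega(q_\nu),q_\nu).
\]
The points $Q_t$ and $K_t$ have the same spatial part. By Taylor's formula, $\|Q_t-K_t\|\le C\vt r_t\le\eps r_t/8$ for small $\vt$. Hence $\cB(K+Q_t,\eps r_t/8)\subset\cG$. Adding $Q_t$ increases $|\vec P|+|\vec Y|$ by at most $3r_t$, and $4P^0$ by at least $\frac72r_t$. Since $0\notin\operatorname{int}\cG$, we conclude that
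\begin{equation}\label{stay}
K+Q_t\in\cU,\qquad|K+Q_t|\ge c\,r_t .
\end{equation}

\begin{lemma}\label{exist}
If $\vt$ is small, then for every $K\in\cU$ and every skeleton, with $L$ photons, there is a contour with the following properties.
\begin{itemize}
\item[(i)] $|\det(\partial q/\partial k)|\le C^L$, with $C$ independent of $K$.
\item[(ii)] It is a contour for all points in a neighborhood of $K$.
\item[(iii)] If $P^0\le R$, then $K+Q_t$ has distance at least $c\min(r_t,1)$ from $\C^4\setminus\cU$.
\end{itemize}
\end{lemma}

\begin{proof}
If $P^0>R$, take $\xi=0$. Let $P^0\le R$. For each $k$, choose a deformation $\xi^0(k)$ as in Lemma \ref{hered}. At times with $r_t>R_1$, the conclusion of that lemma holds for every deformation, because $P^0>-1$. We may therefore assume that $\xi^0_\nu=0$ for $\nu\notin S^{R_1}$. By \eqref{twob}, $\sum_{\nu\in S_t}|k_\nu||\xi_\nu^0|\le4R_1$ for all $t$.

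Choose a locally finite smooth partition $\sum_\gamma\varrho_\gamma^2=1$ of $\R^3\setminus\{0\}$ and points $k^\gamma$ such that $|k-k^\gamma|\le\eps|k|/12$ on the support of $\varrho_\gamma$ and $\sum_\gamma|\nabla\varrho_\gamma|^2\le C|k|^{-2}$. Put $\varrho_{\underline\gamma}(k)=\prod_\nu\varrho_{\gamma_\nu}(k_\nu)$ and
\[
\xi(k)=\sum_{\underline\gamma}\varrho_{\underline\gamma}(k)^2\,\xi^0(k^{\gamma_1},\dots,k^{\gamma_L}).
\]
Replacing each $k^{\gamma_\nu}$ by $k_\nu$, with the deformation fixed, moves $K_t$ by at most $5\eps r_t/12$ and $r_t$ by at most $\eps r_t/12$. By convexity, $\xi(k)$ thus satisfies
\begin{equation}\label{margin}
\cB(K+K_t,\eps r_t/2)\subset\cG,\qquad|\vec Y+\vec Y_t|\le4(R+1)+5R_1\le\frac1{2\vt}.
\end{equation}
This gives \eqref{contour} and, by the argument leading to \eqref{stay}, property (iii).

For (ii), let $\cB(K,\eta)\subset\cG$ with $0<\eta\le1$, and let $\|K'-K\|\le\eps\eta/48$. If $r_t\le\eta/12$, then $\cB(K'+K_t,\eps r_t/4)\subset\cB(K,\eta)$. If $r_t\geq\eta/12$, this ball is contained in the one in \eqref{margin}.

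For (i), let $v=(v_\nu)$ be a tangent vector. Since $\sum_\gamma\varrho_\gamma\nabla\varrho_\gamma=0$, the cross terms in $\sum_{\underline\gamma}|\partial_v\varrho_{\underline\gamma}|^2$ vanish. The Cauchy--Schwarz inequality then gives
\[
|\partial_v\xi_\nu|^2\le16\sum_{\underline\gamma}|\partial_v\varrho_{\underline\gamma}|^2\le C\sum_{\nu'}\frac{|v_{\nu'}|^2}{|k_{\nu'}|^2}.
\]
Hence every row of the matrix $\big(|k_\nu|^{-1}|k_{\nu'}|\,\partial q_\nu/\partial k_{\nu'}\big)$ has Euclidean norm at most $C$, independently of $L$. This matrix is similar to $\partial q/\partial k$, and (i) follows from Hadamard's inequality.
\end{proof}

\subsection{The deformed skeletons}
Let $G$ be holomorphic on $\cU$, with $\|G\|_*=\sup_\cU|K|\,|G(K)|<\infty$. We define the value of a skeleton at $K\in\cU$ by substituting $q_\nu$ for $k_\nu$, $Q_t$ for $P_t$, and $\det(\partial q/\partial k)\,dk$ for $dk$, using any contour for $K$. By \eqref{stay} and Lemma \ref{count}, the integral converges absolutely.

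The value does not depend on the contour. Let $q^\tau$ be the linear interpolation between two contours, and let $J(q)$ be the integrand. Since $J$ is holomorphic,
\begin{equation}\label{stokes}
\partial_\tau\big[J(q^\tau)\det\partial_kq^\tau\big]=\operatorname{div}_k\big[J(q^\tau)\,\operatorname{adj}(\partial_kq^\tau)\,\partial_\tau q^\tau\big].
\end{equation}
The $\nu$-th block of this vector field is bounded by $|k_\nu|$ times an integrable function. Cut off each $|k_\nu|$ near $0$ and near $\infty$ by functions with gradient $O(1/|k_\nu|)$. By dominated convergence, the resulting errors vanish when the cutoffs are removed.

\begin{proposition}\label{bounds}
Let $\mathcal S_n(K)$ be the sum of the skeletons of order $n$ and type $(m,m')$, and let $M_n=C_{\Phi,\Phi'}(C|\lambda|)^n\|G\|_*^{\,n+1-\iota}$. Then $\mathcal S_n$ is holomorphic on $\cU$ and bounded by $M_n$. Where $P^0\le R$, its derivatives of order at most $\iota$ are bounded by $M_n$. If $\iota\ge1$, it has a limit $\mathcal S_n(0)$ at the origin, and
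\begin{equation}\label{lip}
|\mathcal S_n(K)-\mathcal S_n(0)|\le M_n|K|\qquad(K\in\cU).
\end{equation}
The corresponding bounds hold if different propagators are used at different times.
\end{proposition}

\begin{proof}
Use the contours of Lemma \ref{exist}. Holomorphy follows from (ii), and the first bound from (i), \eqref{stay} and \eqref{count2}. By (ii) we may differentiate under the integral. By (iii) and Cauchy's estimates, each derivative costs at most a factor $C(n+1)\chi(\omega_{\min})$, and \eqref{count2} allows $\iota$ such factors.

It suffices to prove \eqref{lip} for $\|K\|\le\eps/2$. Starting from $K$, increase $Y^0$ by $y=2\|K\|/\eps$. This leads into the ball of Lemma \ref{geom} (ii) around $(-i\vt y,0)$. Go to its center, and then along the imaginary axis towards $0$. This path lies in $\cU\cap\{P^0\le R\}$ and has length at most $C|K|$. Integrating the derivative along it gives the limit and \eqref{lip}.
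\end{proof}

\section{Existence and analyticity of the resonances}\label{sexist}

In this section we prove parts a) and b) of Theorem \ref{main}, first for $p$ near $p_0$.

\subsection{Solution of Dyson's equation}
Let $\mathcal X$ be the Banach space of holomorphic matrix-valued functions $X$ on $\cU$ that have a limit $X(0)$ at the origin and satisfy
\[
\|X\|=|X(0)|+\sup_{K\in\cU}\frac{|X(K)-X(0)|}{|K|}<\infty .
\]
Let $\|X\|<2\delta$, and let $p\in\C^3$ with $|p-p_0|<\delta$. For small $\delta$, the matrix $H_{is}-E_{i_0}-X(0)$ has a simple eigenvalue $\zeta_X=O(|X(0)|)$, which is holomorphic in $X$. Put
\[
L_X=H_{is}-E_{i_0}-X(0)-\zeta_X,\qquad
G_X(K)=\big[h(K)-(p-p_0)\cdot\vec K-\zeta_X-X(K)\big]^{-1}.
\]
The matrix in brackets is $L_X+h_{i_0}(K)+O(\delta|K|)$. The spectral projections of $L_X$ are uniformly bounded, and its eigenvalues are $0$ and $E_j-E_{i_0}+O(\delta)$, $j\ne i_0$. For $j\neq i_0$ we have $h_j(0)\ne0$, so Lemma \ref{geom} (i) gives $|h_j(K)|\ge c(1+|K|)$. It follows that $|(L_X+h_{i_0}(K))^{-1}|\le C/|K|$. Hence $\|G_X\|_*\le C$ if $\delta$ is small, and $G_X$ is holomorphic in $(X,p)$.

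By Proposition \ref{bounds}, $(X,p,\lambda)\mapsto\Sigma[G_X]$ is a holomorphic map into $\mathcal X$, of norm at most $C|\lambda|^2$, for small $|\lambda|$. By Cauchy's estimates, it is a contraction of the ball $\|X\|\le\delta$ for $|\lambda|<\lambda_c$. Its fixed point $X$ is holomorphic in $(p,\lambda)$ and even in $\lambda$. It is $O(\lambda^2)$, both in $\mathcal X$ and uniformly on $\cU$. We write $G=G_X$ and $\zeta=\zeta_X$, and define
\[
z_{i_0}(p,\lambda)=E_{i_0}+\zeta .
\]

\subsection{The pole}
Let $-w\in\cR$ and $|w|\le2\rho$. The first two derivatives of $X(w,0)$ are $O(\lambda^2)$, by Proposition \ref{bounds}. So $X(w,0)=X(0)+wX'+O(\lambda^2w^2)$, with $X'=O(\lambda^2)$, and
\[
G(w,0)^{-1}=(1-X')(\tilde L+w)+O(\lambda^2w^2),\qquad\tilde L=(1-X')^{-1}L_X .
\]
The matrix $\tilde L$ is singular and equals $H_{is}-E_{i_0}+O(\lambda^2)$. Its spectral decomposition gives
\begin{equation}\label{pole}
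G(w,0)=\frac Zw+\sum_{j\ne i_0}\frac{|\psi_j\rangle\langle\psi_j|}{E_j-E_{i_0}+w}+O(\lambda^2),
\end{equation}
where $Z=|\psi_{i_0}\rangle\langle\psi_{i_0}|+O(\lambda^2)$ has rank one. This is uniform in the complex parameters $(p,\lambda)$, so $Z$ is holomorphic in them.

\subsection{Identification with the resolvent}
Let $p$ and $\lambda$ be real, and put $G_0(K)=[h(K)-(p-p_0)\cdot\vec K-\zeta]^{-1}$. Consider the points
\[
K=(-is,0)+(1-i\vt')(r,l),\qquad s\ge1,\quad|l|\le r,\quad0\le\vt'\le\vt .
\]
At these points $|G_0(K)|\le C/|K|\le C/(1+r)$. For $r>R$ this follows from \eqref{far}, and for $r\le R$ from $|\Im h_j|\ge s-C\vt$, provided $\vt$, $\delta$ and $\lambda_c$ were chosen small. The Neumann series of $(H(p)-z_{i_0}-is)^{-1}$ therefore converges. By \eqref{stokes}, we may replace every $k_\nu$ by $e^{-\theta}k_\nu$ in each of its diagrams. With this contour, the sums $\mathbf G$ and $\mathbf G_{m,m'}$ converge absolutely on $\cW$, by Lemma \ref{count}. They satisfy \eqref{resum}, and $|\mathbf G(K)|\le C/|K|$.

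On $\cW$ we now have $\mathbf G^{-1}=G_0^{-1}-\Sigma[\mathbf G]$ and $G^{-1}=G_0^{-1}-\Sigma[G]$. Both self-energies can be computed with $\xi=0$, which involves only values on $\cW$. Since $|K|\geq1$ there, the resolvent identity and \eqref{count2} give
\[
\sup_\cW|K|\,|G-\mathbf G|\le C\sup_\cW|\Sigma[G]-\Sigma[\mathbf G]|\le C\lambda^2\sup_\cW|K|\,|G-\mathbf G| .
\]
Thus $G=\mathbf G$ on $\cW$. For $w=-is$, $s\ge1$, we obtain
\begin{equation}\label{cont}
\langle\Phi',(H(p)-z_{i_0}+w)^{-1}\Phi\rangle=\big\langle\psi',\big(A[G]\,G\,B[G]+D[G]\big)(w,0)\,\psi\big\rangle .
\end{equation}

The right side is holomorphic for $-w\in\cR$. The part of $z_{i_0}+\cR$ in the upper half-plane is connected, so \eqref{cont} provides the continuation claimed in a). By \eqref{pole} and Proposition \ref{bounds}, it equals $\mathcal Z(\Phi',\Phi)/w+O(1)$, with
\[
\mathcal Z(\Phi',\Phi)=\langle\psi',A[G](0)\,Z\,B[G](0)\,\psi\rangle .
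\]
This form has rank one and is holomorphic in $(p,\lambda)$. The resolvent has no singularity in the upper half-plane, so $\Im z_{i_0}\le0$. The eigenvalue equations in b) follow by comparing the singular parts in
\[
(H(p)-z)^{-1}(H(p)-z_{i_0})=1+(z-z_{i_0})(H(p)-z)^{-1}.
\]

Finally, cover $\mathcal K$ by finitely many balls $|p-p_0|<\delta$. Suppose that, for real $p$ and small real $\lambda$, two of them give values $z\ne z'$, say with $\Im z'\ge\Im z$. The closed vertical half-line above $z'$ then lies in $z+\cR$. So the continuation of $\langle\Psi_0,(H(p)-\cdot)^{-1}\Psi_0\rangle$ along this half-line stays bounded at $z'$, a contradiction. The local functions thus agree for real parameters, and hence on the intersections of the complex balls. This proves Theorem \ref{main} a) and b).\qed

\section{Imaginary part of the resonances}\label{simag}

We prove Proposition \ref{decay}. We also derive a formula for the Taylor coefficients that is needed in Section \ref{ssing}.

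\subsection{The Taylor coefficients}
Let $\bar R(z)$ be the resolvent of the uncoupled Hamiltonian on $\Psi_0^\perp$, extended by zero. For fixed $\Im z>0$ and small $\lambda$, the Feshbach--Schur formula gives
\[
\langle\Psi_0,(H(p)-z)^{-1}\Psi_0\rangle^{-1}=E_{i_0}-z-\sum_{\ell\ge2}\lambda^\ell\sigma_\ell(z),\qquad
\sigma_\ell(z)=\langle\Psi_0,H_I(\bar R(z)H_I)^{\ell-1}\Psi_0\rangle ,
\]
where only even $\ell$ contribute. Put $z=z_{i_0}(p,\lambda)+is$, with small $s>0$. By \eqref{pole}, the left side then extends holomorphically to a disk in $\lambda$ that does not depend on $s$, and it is $O(s)$ there. Its Taylor coefficients therefore tend to zero with $s$. Hence, for $\ell\geq2$,
\begin{equation}\label{taylor}
z^{(\ell)}=-\lim_{s\downarrow0}\big[\sigma_\ell(E_{i_0}+is)+\cdots\big].
\end{equation}
The dots stand for a finite sum of terms, each of which is a derivative of some $\sigma_{\ell'}$ at $E_{i_0}+is$ times a non-empty product of coefficients $z^{(\ell'')}$, $\ell''\ge2$, the orders adding up to $\ell$.

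For $\ell=2$ this yields \eqref{fgr}. By induction, $z^{(\ell)}(p)$ is a pointwise limit of homogeneous polynomials of degree $\ell$ in the real coordinates of $\vec d$. It is therefore such a polynomial, and \eqref{taylor} holds coefficient by coefficient.

\subsection{The decay law}
We follow an argument of Hunziker \cite{Hu}. Let $0\le\varphi\le1$ be smooth, supported within distance $\rho/2$ of $E_{i_0}$, and equal to $1$ near $E_{i_0}$. By Stone's formula and \eqref{pole},
\[
\langle\Psi_0,e^{-itH(p)}\varphi(H(p))\Psi_0\rangle=\lim_{s\downarrow0}\frac1\pi\int e^{-itx}\varphi(x)\Im\frac{\mathcal Z(\Psi_0,\Psi_0)}{z_{i_0}-x-is}\,dx+O(\lambda^2).
\]
The integral $\int e^{-itx}\varphi(x)(w-x)^{-1}dx$ is bounded uniformly in $t$ and in $w\notin\R$, because $\hat\varphi\in L^1$. We may thus replace $\mathcal Z(\Psi_0,\Psi_0)$ by $1$. What remains is a Cauchy distribution of width $O(\lambda^2)$, so $\varphi$ can be removed at a cost $O(\lambda^2)$. For $t\geq0$ the result is $e^{-itz_{i_0}}+O(\lambda^2)$. At $t=0$ this shows that $\langle\Psi_0,(1-\varphi(H(p)))\Psi_0\rangle=O(\lambda^2)$, and \eqref{explaw} follows.\qed

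\section{The singular spheres}\label{ssing}

In this section we prove Theorem \ref{sharp}. Here $h_j$ is defined with $p=(1+a)e$ in place of $p_0$.

\subsection{Reduction to a scalar integral}
The set of points near which $z^{(\ell)}$ has an analytic extension is open. So it suffices to treat, on each sphere and with one value of $\ell$, a countable dense set of points $p_*=(1+a_*)e$. We may assume that $e$ is not parallel to $(1,1,1)$. Note that $a_*<2$. Modulo the germs at $p_*$ that extend analytically, $z^{(\ell)}$ is a polynomial in $\vec d$ with values in a finite-dimensional space. Its zero set has measure zero unless it vanishes identically. Hence it suffices to find \emph{one} $\vec d$ for which $z^{(\ell)}$ does not extend. We take $d^1=d^2=d^3=d$. Each photon then carries the scalar weight $\varpi=\sum_{\alpha,\beta}\Pi_{\alpha\beta}$, which is positive unless $k$ is parallel to $(1,1,1)$.

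If (T1) holds with the level $j$, let $d_{ji_0}=d_{i_0j}=1$ and let all other entries vanish. By \eqref{fgr} and \eqref{shell}, $\Im z^{(2)}$ vanishes for $|p|<|p_*|$ and is negative for $|p|>|p_*|$. So $z^{(2)}$ does not extend.

Suppose now that (T2) holds and (T1) does not. All $a\neq a_*$ near $a_*$ are then regular. Let $J$ be the set of open levels above $i_0$, and let $j_*=\max J$, so that $b_{j_*}$ is the smallest of the $b_j$. Among the representations (T2) with $n$ minimal, choose one with the fewest indices different from $j_*$. Let $n_j$ be the multiplicity of $j$ in it. With real parameters $\gamma$ and $x_j$, where $x_{j_*}=1$, put
\[
d_{jj'}=x_jx_{j'},\qquad d_{ji_0}=d_{i_0j}=\gamma x_j\qquad(j,j'\in J),
\]
and let all other entries vanish. Every $\sigma_\ell$ and $z^{(\ell)}$, $\ell\geq2$, is divisible by $\gamma^2$, so the dots in \eqref{taylor} are divisible by $\gamma^4$. The coefficient of $\gamma^2\prod_{j\ne j_*}x_j^{2n_j}$ in $-z^{(4n)}$ is therefore
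\begin{equation}\label{Ia}
I(a)=\lim_{s\downarrow0}\sum\int\prod_{t=1}^{4n-1}\frac1{h_{j_t}(P_t)-is}\ \prod_{\nu=1}^{2n}\varpi(k_\nu)\,dk_\nu .
\end{equation}
The sum runs over all closed diagrams of order $4n$ and all sequences $(j_t)$ in $J$ in which each $j\ne j_*$ occurs exactly $n_j$ times. Theorem \ref{sharp} follows once we show that
\begin{equation}\label{log}
\partial_a^{2n-1}I(a)=C_*\log\frac1{|a-a_*|}+O(1)\quad\text{as }a\to a_*,\qquad C_*\ne0 .
\end{equation}

\subsection{The pinch points}
Fix a term of \eqref{Ia} and write $h^t=h_{j_t}(P_t)$. We compactify each momentum space by a point at infinity. If one of the photons in $S_t$ tends to infinity, so does $h^t$. At a point $k$ of the compactification, the \emph{free variables} are the $k_\nu\notin\{0,\infty\}$. We call $k$ a \emph{pinch point} if, for $a=a_*$, there is a probability vector $(\alpha_t)$, supported on the times with $h^t=0$, such that $\sum\alpha_t\,dh^t=0$ in the free variables. The times with $\alpha_t>0$ are called \emph{legs}.

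\begin{lemma}\label{pinch}
At a pinch point, all $k_\nu$ are positive multiples of $e$. There are $2n+1$ legs, their differentials $dh^t$ span the $2n$ covectors $e\cdot dk_\nu$, and $h^t>0$ at all other times. Each term has finitely many pinch points, and at least one term has a pinch point.
\end{lemma}

\begin{proof}
The legs, with durations $\alpha_t$, and the non-zero photons present on them form a history with $\cD=0$. (On a leg $r\le R$, by \eqref{far}.) By Lemma \ref{collinear}, $\fm=0$, so these photons point in the direction $e$. By \eqref{shell}, $y=\pm b_{j_t}$ on the legs. By \eqref{drift}, each photon is absorbed at the value of $x$ at which it was emitted. So at each value of $x$, the emitted and the absorbed momenta balance.

There is net emission at the initial instant and at each interior local maximum of $x$. There is net absorption at the final instant and at each interior local minimum. Balance at the lowest value of $x$ is possible only if the history starts there. Likewise, it ends at the highest value. Let there be $n'$ interior minima at the lowest value. Each of them absorbs the sum of the speeds $|y|$ on its two legs, while the initial instant emits $a_*$ minus the speed on the first leg. The balance is thus a representation (T2) with $2n'+1$ terms, and so $n'\ge n$. In the same way, there are at least $n$ interior maxima at the highest value.

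Each of these minima absorbs at least one photon, each of these maxima emits at least one, and the diagram has only $2n$ photons. Hence all photons belong to the history and are located at the two extreme values of $x$. There are exactly $n$ such minima, each absorbing one photon, and $n$ such maxima, each emitting one. The path is therefore a zigzag with $2n+1$ legs.

The levels of the legs form a representation (T2). By our choice of the $n_j$, they use up all the indices different from $j_*$. Every other time carries the level $j_*$, and lies between two vertices that occur at the same instant. At a minimum, $y$ starts from some $-b_j$, decreases at each emission, jumps up at the single absorption, and then decreases to some $b_{j'}$. So $|y|>b_{j_*}$ at the intermediate times. The same holds at the maxima, and at the two ends, where $y$ moves monotonically between $a_*$ and some $b_j$. By \eqref{shell}, $h^t>0$ at all these times.

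On a leg, $dh^t=-y\,e\cdot dl_t$. The numbers $e\cdot l_t$ on the legs determine all $e\cdot k_\nu$ linearly: go through the minima backwards in time, and through the maxima forwards. This proves the claim on the span. It also shows that a pinch point is determined by its set of legs.

To obtain a pinch point, write the chosen representation as $a_*=b^{1}+\dots+b^{2n+1}$. Emit initially $n$ photons of momenta $(b^{2\nu}+b^{2\nu+1})e$, and absorb the $\nu$-th at the $\nu$-th minimum. At the $\nu$-th maximum emit a photon of momentum $(b^{2\nu-1}+b^{2\nu})e$, and absorb all of these at the end. Give the legs durations inversely proportional to their speeds.
\end{proof}

\subsection{Proof of \eqref{log}}
We use a finite smooth partition of unity on the compactified momentum space. In the piece localized near a point $k$, we write each factor whose denominator vanishes at $k$ as
\[
\frac1{h^t-is}=i\int_0^\infty e^{-i\alpha_t(h^t-is)}\,d\alpha_t .
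\]
If $k$ is not a pinch point, then by separation of convex sets there is a direction in the free variables along which all these $h^t$ strictly increase. Integration by parts in this direction shows that the $k$-integral, and all its $a$-derivatives, decay rapidly in $\alpha$. Such a piece is smooth in $a$ near $a_*$.

Near a pinch point we take a cutoff with small support, equal to $1$ near the point. We replace $\alpha$ by $\tau\alpha$, with $\sum\alpha_t=1$. This produces the measure $\tau^{2n}d\tau\,d\alpha$ and the factor $e^{-i\tau\phi}$, where $\phi=\sum\alpha_th^t$ is a function of $8n$ variables $(k,\alpha)$. By Lemma \ref{pinch}, $d_k\phi$ vanishes at the pinch point for exactly one $\alpha$, which lies in the interior of the simplex. The values of $\alpha$ away from it contribute a smooth function of $a$.

At this critical point, the Hessian of $\phi$ splits into two blocks. The block of the $4n$ variables $k_{\nu\perp}$ is the positive definite form
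\[
\sum_t\alpha_t\Big(\sum_{\nu\in S_t}\frac{k_{\nu\perp}^2}{|k_\nu|}+l_{t\perp}^2\Big).
\]
The block of the variables $(e\cdot k_\nu,\alpha)$ has the form $\left(\begin{smallmatrix}*&M\\M^T&0\end{smallmatrix}\right)$, where the $2n\times2n$ matrix $M$ is invertible by Lemma \ref{pinch}. So the Hessian is non-degenerate, with signature $4n$. The critical value $\phi_0(a)$ satisfies
\[
\phi_0(a_*)=0,\qquad\phi_0'(a_*)=-\sum_t\alpha_t\,e\cdot l_t<0 .
\]
By the method of stationary phase with a parameter \cite[Section 7.7]{Ho}, the piece equals, up to a smooth function,
\[
i^{2n+1}\int_1^\infty\tau^{-2n}e^{-i\tau\phi_0(a)}\big(A_0(a)+O(\tau^{-1})\big)\,d\tau ,
\]
and the expansion may be differentiated in $a$. Since $\varpi$ and the remaining denominators are positive, $(-1)^nA_0(a_*)>0$. The derivative of order $2n-1$ of this piece is
\[
i^{2n+1}\big(-i\phi_0'(a_*)\big)^{2n-1}A_0(a_*)\log\frac1{|a-a_*|}+O(1).
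\]
The coefficient of the logarithm has the same sign for all pinch points of all terms. There is at least one pinch point, so \eqref{log} holds. This proves Theorem \ref{sharp}.\qed

\appendix
\section{Comparison with complex dilatations}

We prove Theorem \ref{main} c). Let $p=p_0$, $|p|<1$. Let $H_\theta$ be the analytic continuation, to $e^{-\theta}=1-i\vt$, of the operators obtained from $H(p)$ by the dilatations $k\mapsto e^{-\theta}k$. By \cite[Lemma A.1]{BFFS}, it is closed on the domain of $H(p)$. By \cite[Theorem 1.1]{BFFS}, it has an eigenvalue $z^{(\infty)}$ with an eigenvector that tends to $\Psi_0$ as $\lambda\to0$. (Any fixed $\Im\theta\in(0,\pi/4)$ is admissible there once $\lambda$ is small, see \cite[Lemma 3.3]{BFFS}, and $\Re\theta$ is removed by a unitary that fixes $\Psi_0$.)

We may take $\xi=0$ in Corollary \ref{dual}, for all configurations. Then \eqref{tip} shows that the balls appearing in it lie in $\cG$. Hence $(w,0)+e^{-\theta}(r,l)\in\cU$ for all $|l|\le r$ and all $w$ in a neighborhood of the negative imaginary axis, and $|G|\le C/r$ at these points.

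For $\psi\in\C^N$, let $V(w)\psi$ be $\psi\otimes\Omega$ plus the sum of all skeletons of types $(0,m')$, $m'\ge1$, applied to $\psi$. They are taken with the dilated form factors and the propagators $G((w,0)+e^{-\theta}P_t)$, and their outgoing photons are left as creation operators acting on $\Omega$. By \eqref{count1} with $\iota=1$, the wave functions of the term of order $n$ are dominated by those of
\[
(C|\lambda|)^n|\psi|\,\big[(1+H_f)^{-1}(a(f)+a^*(f))\big]^n\Omega ,
\]
with $f$ as in the proof of Lemma \ref{count}. So $V(w)$ is holomorphic, and $\|V(w)\psi-\psi\otimes\Omega\|\le C|\lambda||\psi|$.

For $w=-is$, $s\ge1$, resummation of the Neumann series as in \eqref{resum} gives
\[
(H_\theta-z_{i_0}+w)\,V(w)\,G(w,0)\psi_{i_0}=\Psi_0 .
\]
Tested against the domain of $H_\theta^*$, this identity extends analytically to all $s>0$. Multiply it by $w$ and let $w\to0$. By \eqref{pole}, any weak limit point of $V(w)Z\psi_{i_0}$ is an eigenvector of $H_\theta$ with eigenvalue $z_{i_0}$, and it equals $\Psi_0+O(\lambda)$. The same argument with the skeletons of types $(m,0)$ gives an eigenvector $\Psi_0+O(\lambda)$ of $H_\theta^*$ with eigenvalue $\bar z_{i_0}$. For small $\lambda$, it is not orthogonal to the eigenvector of \cite{BFFS}. Hence $z_{i_0}=z^{(\infty)}$.\qed

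\end{document}
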